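\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Algebraic localization implies exponential localization: a short proof]{A short proof that algebraic localization implies exponential localization in non-periodic insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A generalized Wannier basis is an orthonormal basis for the occupied
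  states of an insulator whose elements are each concentrated near a
  point. Lu and Stubbs proved, in two dimensions and without
  periodicity, that if there is such a basis with uniformly bounded
  moments of order $5+\epsilon$, then there is one which decays
  exponentially. We give a short, self-contained proof. The new basis is
  explicit: multiply each function by a slowly decaying exponential,
  project back to the occupied space, and orthonormalize. A single
  operator norm estimate shows that the result is both complete and
  exponentially localized. The argument works in every dimension $d$ and
  needs only moments of order $d+\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
The occupied states of an insulator form the range of its Fermi projector $P$. Tight binding models, the theory of polarization, and many numerical methods describe this space through an orthonormal basis of localized functions, called Wannier functions; see \cite{MMYSV} for a survey. For crystals, it is known when these functions can be made to decay exponentially:
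\begin{itemize}
\item In dimension one there is no obstruction, even if periodicity is dropped \cite{NN}.
\item In dimensions two and three the Chern numbers of $P$ are the only obstruction \cite{BPCMM,Panati}, and they vanish as soon as some Wannier basis has finite second moment \cite{MPPT}.
\end{itemize}
Thus in a crystal, mild algebraic decay can always be traded for exponential decay. The Localization Dichotomy Conjecture of Marcelli, Monaco, Moscolari, and Panati \cite{MMMP,MMP} predicts the same for non-periodic systems. Lu and Stubbs \cite{LS} proved this in two dimensions, with the second moment replaced by a moment of order $5+\epsilon$.

The purpose of this paper is to give an elementary proof of their theorem. At no extra cost the proof yields more. Informally, for orthonormal bases of $\range(P) \subseteq L^2(\R^d)$ localized about points $\vec{\mu}_\alpha$, we show that
\begin{align*}
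  &\text{some basis } \{\psi_\alpha\} \text{ has } \sup_\alpha \int_{\R^d} |\vec{x} - \vec{\mu}_\alpha|^{d+\epsilon} |\psi_\alpha(\vec{x})|^2 \dd\vec{x} < \infty \text{ for some } \epsilon > 0 \\
  &\quad \Longleftrightarrow \text{ some basis } \{w_\alpha\} \text{ has } \sup_\alpha \int_{\R^d} e^{2\gamma|\vec{x} - \vec{\mu}_\alpha|} |w_\alpha(\vec{x})|^2 \dd\vec{x} < \infty \text{ for some } \gamma > 0.
\end{align*}
The basis $\{w_\alpha\}$ is the symmetric orthonormalization of the functions $P\bigl(e^{-\gamma|\,\cdot\, - \vec{\mu}_\alpha|}\psi_\alpha\bigr)$.

\subsection{Technical Statement of Results}
We use the definitions of \cite{LS}, stated in $\R^d$, and write $\la \vec{x} \ra := (1+|\vec{x}|^2)^{1/2}$.

\begin{definition}[Exponentially localized kernel]
  An orthogonal projector $P$ on $L^2(\R^d)$ has an \emph{exponentially localized kernel} if it is an integral operator and, for some $K, \gamma_0 \in (0,\infty)$,
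  \begin{equation}
    \label{eq:kernel}
    |P(\vec{x},\vec{y})| \leq K e^{-\gamma_0|\vec{x}-\vec{y}|} \quad \text{for almost all } (\vec{x},\vec{y}).
  \end{equation}
\end{definition}
The motivating examples are Fermi projectors of gapped magnetic Schr\"odinger operators \cite{MMP}.

\begin{definition}[Generalized Wannier bases]
  Let $\{\psi_\alpha\}_{\alpha \in \cI}$ be an orthonormal basis of $\range(P)$ and let $\{\vec{\mu}_\alpha\}_{\alpha \in \cI}$ be points of $\R^d$, not necessarily distinct. We call $\{\psi_\alpha\}$ an \emph{$s$-localized generalized Wannier basis} with \emph{center points} $\{\vec{\mu}_\alpha\}$ if, for some $L \in (0,\infty)$,
  \begin{equation}
    \label{eq:s-loc}
    \int_{\R^d} \la \vec{x} - \vec{\mu}_\alpha \ra^{2s} |\psi_\alpha(\vec{x})|^2 \dd\vec{x} \leq L^2 \quad \text{for all } \alpha \in \cI.
  \end{equation}
  We call it \emph{exponentially localized} if such a bound holds with $e^{2\gamma \la \vec{x} - \vec{\mu}_\alpha \ra}$ in place of $\la \vec{x} - \vec{\mu}_\alpha \ra^{2s}$, for some $\gamma > 0$.
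\end{definition}

\begin{theorem}[Main Theorem]
  \label{thm:main}
  Let $d \geq 1$ and $s > d/2$. For an orthogonal projector $P$ on $L^2(\R^d)$ with an exponentially localized kernel, the following are equivalent:
  \begin{enumerate}
  \item $P$ has an exponentially localized generalized Wannier basis.
  \item $P$ has an $s$-localized generalized Wannier basis.
  \end{enumerate}
  Moreover, the basis in \textup{(1)} can be chosen with the same center points as any given basis in \textup{(2)}.
\end{theorem}
The case $d = 2$, $s > 5/2$ is the theorem of Lu and Stubbs \cite[Theorem 1]{LS}.

\subsection{Connection with Previous Work and Discussion}
The proof in \cite{LS} is spectral. It builds a position operator which is diagonal in the given basis, filters it following Hastings \cite{Hastings}, and shows by weighted commutator estimates that its compression to $\range(P)$ keeps uniform spectral gaps. The theory of Lu, Stubbs, and Watson \cite{LSW} then cuts $\range(P)$ into strips and diagonalizes a second position operator in each strip. None of these steps is needed here. We quote no result about Wannier functions, and use only the Cauchy--Schwarz and Young inequalities, the kernel formula for the Hilbert--Schmidt norm, and the Neumann and binomial series.

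Two later works are closest to ours. Bols \cite{Bols} proves that an exponentially local projector on $\ell^2(\Z^2) \otimes \C^n$ has an exponentially localized Wannier basis exactly when its Chern number vanishes. One step of his proof \cite[Theorem 7.2]{Bols} is a direct argument, on lattices of any dimension, which upgrades a basis decaying faster than every power to one decaying exponentially. His paper makes repeated use of the device in our Section~\ref{sec:lowdin}, which is to view an almost orthonormal family as a map close to an isometry and to correct it by functional calculus. Rossi and Panati \cite{RP}, building on Ludewig and Thiang \cite{LT}, show that an $s$-localized basis with $s > d/2$ and uniformly discrete centers is approximated in operator norm by its truncations to large balls. They conclude that $P$ is trivial in the $K$-theory of the Roe algebra. The weighted Cauchy--Schwarz step in \eqref{eq:cs} below, which is responsible for the threshold $d/2$, is theirs.

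Other ingredients are older. Symmetric orthonormalization is due to L\"owdin \cite{Lowdin}. Its application to projected trial functions goes back to des Cloizeaux \cite{dC}, and its power series form is used for magnetic Wannier functions in, for example, \cite{CIP}. For crystals, smoothing, projecting, and orthonormalizing is a standard way to turn a continuous Bloch frame into an analytic one \cite{CHN}, and our damping factor is the position space form of that smoothing. Conjugation by exponential weights is the method of Combes and Thomas \cite{CT}. Lemma~\ref{lem:centers} is a summed form of the bounded density lemma \cite[Lemma 2.1]{LS2}, which we prove directly.

What we add is the observation that damping at rate $\gamma$ absorbs every exponential weight of rate at most $\gamma$; see \eqref{eq:key}. A proof by truncation would first choose a radius to make the Gram matrix invertible, then establish the off-diagonal decay of that matrix, and then transfer the decay to its inverse square root at a rate depending on the radius. With damping, there is one parameter and one estimate, Proposition~\ref{prop:close}, which gives invertibility and decay together. No resolvent bounds, matrix element estimates, or pointwise bounds on the $\psi_\alpha$ are required.

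In two dimensions, Theorem~\ref{thm:main} lowers the threshold from $s > 5/2$ to $s > 1$, which is the range where \cite{LS2} proves that the Chern marker vanishes. The conjecture of \cite{MMMP} concerns the endpoint $s = 1$, about which we make no claim.

\section{Notation and Conventions}
\label{sec:notation}
We write $\|\cdot\|$ for Hilbert space norms and operator norms, and $A^\dagger$ for the adjoint of $A$. The implication (1) $\Rightarrow$ (2) of Theorem~\ref{thm:main} holds for every $s>0$, because $r^{2s} e^{-2\gamma r}$ is bounded for $r \geq 1$. For the converse, we fix from now on a projector $P$ satisfying \eqref{eq:kernel} and a basis $\{\psi_\alpha\}_{\alpha \in \cI}$ satisfying \eqref{eq:s-loc} with $s > d/2$. Let $\{e_\alpha\}$ be the standard basis of $\ell^2(\cI)$ and define the isometry
\[
  V : \ell^2(\cI) \to L^2(\R^d), \qquad V e_\alpha := \psi_\alpha, \qquad \text{so that} \quad V^\dagger V = I, \quad V V^\dagger = P.
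\]

For $\gamma > 0$, let $\Phi_\gamma$ be the set of bounded functions $\phi : \R^d \to \R$ with $|\phi(\vec{x}) - \phi(\vec{y})| \leq \gamma |\vec{x} - \vec{y}|$ for all $\vec{x}, \vec{y}$. This set contains $0$ and is closed under $\phi \mapsto -\phi$. For $\phi \in \Phi_\gamma$, let $B_\phi$ act on $L^2(\R^d)$ and on $\ell^2(\cI)$ by
\[
  B_\phi f := e^{\phi} f, \qquad B_\phi e_\alpha := e^{\phi(\vec{\mu}_\alpha)} e_\alpha.
\]
On both spaces $B_\phi$ is bounded and self-adjoint, with inverse $B_{-\phi}$. If $A$ maps either space to either space, its \emph{tilt} is $A_\phi := B_\phi A B_\phi^{-1}$. Then
\[
  A_0 = A, \qquad (AA')_\phi = A_\phi A'_\phi, \qquad (A^\dagger)_\phi = (A_{-\phi})^\dagger.
\]

\section{Symmetric Orthonormalization and Exponential Localization}
\label{sec:lowdin}
We first reduce the theorem to finding an operator into $\range(P)$ whose tilts are all close to $V$.

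\begin{lemma}
  \label{lem:lowdin}
  Let $\gamma > 0$ and let $W : \ell^2(\cI) \to L^2(\R^d)$ be a bounded operator such that $PW = W$ and
  \begin{equation}
    \label{eq:close}
    \| W_\phi - V \| \leq \tfrac14 \quad \text{for all } \phi \in \Phi_\gamma.
  \end{equation}
  Then $W^\dagger W$ is invertible, and the functions $w_\alpha := W (W^\dagger W)^{-1/2} e_\alpha$ form an orthonormal basis of $\range(P)$ with
  \begin{equation}
    \label{eq:decay}
    \int_{\R^d} e^{2\gamma|\vec{x} - \vec{\mu}_\alpha|} |w_\alpha(\vec{x})|^2 \dd\vec{x} \leq 9 \quad \text{for all } \alpha \in \cI.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $E := I - W^\dagger W$. For $\phi \in \Phi_\gamma$ we have $\|W_{\pm\phi}\| \leq \frac54$ and
  \[
    E_\phi = (V - W_{-\phi})^\dagger V + (W_{-\phi})^\dagger (V - W_\phi), \qquad \text{so} \qquad \|E_\phi\| \leq \tfrac14 + \tfrac54 \cdot \tfrac14 = \tfrac{9}{16}.
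  \]
  The case $\phi = 0$ shows that $W^\dagger W = I - E$ is invertible, and that the binomial series
  \begin{equation}
    \label{eq:series}
    U := W (W^\dagger W)^{-1/2} = \sum_{n \geq 0} a_n W E^n, \qquad a_n = 4^{-n} \binom{2n}{n} \in (0,1],
  \end{equation}
  converges in norm. By construction $U^\dagger U = I$. Also $W = PW = V(V^\dagger W)$, and $V^\dagger W$ is invertible because $\|V^\dagger W - I\| = \|V^\dagger (W - V)\| \leq \frac14$. Hence $U$, $W$, and $V$ have the same range, and the functions $w_\alpha = U e_\alpha$ form an orthonormal basis of $\range(P)$.

  Since $B_{\pm\phi}$ are bounded, we may tilt \eqref{eq:series} term by term. This gives
  \[
    \|U_\phi\| \leq \sum_{n \geq 0} \|W_\phi\| \, \|E_\phi\|^n \leq \tfrac54 \cdot \tfrac{16}{7} < 3.
  \]
  Now take $\phi(\vec{x}) = \gamma \min\{|\vec{x} - \vec{\mu}_\alpha|, N\}$ with $N > 0$. As $\phi(\vec{\mu}_\alpha) = 0$, we get $\|e^\phi w_\alpha\| = \|U_\phi e_\alpha\| \leq 3$. Letting $N \to \infty$ gives \eqref{eq:decay} by monotone convergence.
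\end{proof}

\subsection{Paper Organization}
It remains to find $W$. Section~\ref{sec:centers} proves the one fact we need about the center points, and Section~\ref{sec:construction} defines $W$ and verifies \eqref{eq:close}.

\section{On sums over the center points}
\label{sec:centers}
No separation between the center points has been assumed. The kernel bound on $P$ supplies a substitute.

\begin{lemma}
  \label{lem:centers}
  If $d/2 < t \leq s$, then $\displaystyle M := \sup_{\vec{x} \in \R^d} \sum_{\alpha \in \cI} \la \vec{x} - \vec{\mu}_\alpha \ra^{-2t} < \infty$.
\end{lemma}
\begin{proof}
  Fix $\vec{x}$ and let $g(\vec{y}) := \la \vec{y} - \vec{x} \ra^{-t}$. By Cauchy--Schwarz, the inequality $\la \vec{y} - \vec{x} \ra \leq 2 \la \vec{x} - \vec{\mu}_\alpha \ra \la \vec{y} - \vec{\mu}_\alpha \ra$, and \eqref{eq:s-loc},
  \[
    1 = \|\psi_\alpha\|^2 \leq \|g^{-1} \psi_\alpha\| \, \|g \psi_\alpha\| \leq 2^t L \la \vec{x} - \vec{\mu}_\alpha \ra^{t} \, \|g \psi_\alpha\|.
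  \]
  The sum $\sum_\alpha \|g\psi_\alpha\|^2$ is the squared Hilbert--Schmidt norm of $gP$, whose kernel is $g(\vec{y}) P(\vec{y},\vec{z})$. So by \eqref{eq:kernel},
  \[
    \sum_{\alpha} \la \vec{x} - \vec{\mu}_\alpha \ra^{-2t} \leq 4^t L^2 \sum_\alpha \|g \psi_\alpha\|^2 \leq 4^t L^2 K^2 \int_{\R^d} \int_{\R^d} \la \vec{y} - \vec{x} \ra^{-2t} e^{-2\gamma_0|\vec{y} - \vec{z}|} \dd\vec{z} \dd\vec{y}.
  \]
  The last integral does not depend on $\vec{x}$, and it is finite because $2t > d$.
\end{proof}

\section{Construction of $W$ and closeness to $V$}
\label{sec:construction}
For $\gamma > 0$ define, at first on finitely supported sequences,
\[
  T e_\alpha := e^{-\gamma|\,\cdot\, - \vec{\mu}_\alpha|} \psi_\alpha, \qquad W := PT.
\]

\begin{proposition}
  \label{prop:close}
  For all sufficiently small $\gamma > 0$, the operator $W$ is bounded and satisfies \eqref{eq:close} with the same $\gamma$.
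\end{proposition}
\begin{proof}
  Fix $\delta \in (0,1]$ with $t := s - \delta > d/2$, and let $M$ be as in Lemma~\ref{lem:centers}. (In the setting of \cite{LS} one can take $\delta = 1$.) Let $0 < \gamma \leq \gamma_0/2$ and $\phi \in \Phi_\gamma$. Then
  \begin{equation}
    \label{eq:key}
    T_\phi e_\alpha = e^{-u_\alpha} \psi_\alpha, \qquad u_\alpha(\vec{x}) := \gamma|\vec{x} - \vec{\mu}_\alpha| - \phi(\vec{x}) + \phi(\vec{\mu}_\alpha) \in \bigl[\,0,\ 2\gamma|\vec{x} - \vec{\mu}_\alpha|\,\bigr].
  \end{equation}
  For $u \geq 0$ we have $|e^{-u} - 1| \leq \min\{1,u\} \leq u^\delta$. Hence, for finitely supported $c \in \ell^2(\cI)$,
  \begin{equation}
    \label{eq:cs}
    \begin{split}
      \bigl| \bigl((T_\phi - V)c\bigr)(\vec{x}) \bigr|^2
      &\leq (2\gamma)^{2\delta} \Bigl( \sum_\alpha |c_\alpha| \la \vec{x} - \vec{\mu}_\alpha \ra^{s-t} |\psi_\alpha(\vec{x})| \Bigr)^2 \\
      &\leq (2\gamma)^{2\delta} M \sum_\alpha |c_\alpha|^2 \la \vec{x} - \vec{\mu}_\alpha \ra^{2s} |\psi_\alpha(\vec{x})|^2,
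    \end{split}
  \end{equation}
  by Cauchy--Schwarz and Lemma~\ref{lem:centers}. Integrating in $\vec{x}$ and using \eqref{eq:s-loc}, we obtain
  \[
    \|T_\phi - V\| \leq C_1 \gamma^\delta, \qquad C_1 := 2^\delta L \sqrt{M}.
  \]
  The case $\phi = 0$ shows that $T$ and $W$ extend to bounded operators on $\ell^2(\cI)$.

  Next, $P_\phi - P$ has kernel $(e^{\phi(\vec{x}) - \phi(\vec{y})} - 1) P(\vec{x},\vec{y})$. By \eqref{eq:kernel} and $|e^a - 1| \leq |a| e^{|a|}$, its modulus is at most $\gamma K |\vec{x} - \vec{y}| e^{-\gamma_0|\vec{x} - \vec{y}|/2}$. Young's convolution inequality gives
  \[
    \|P_\phi - P\| \leq C_2 \gamma, \qquad C_2 := K \int_{\R^d} |\vec{z}| e^{-\gamma_0|\vec{z}|/2} \dd\vec{z}.
  \]
  Since $W_\phi = P_\phi T_\phi$ and $PV = V$, it follows that
  \[
    \|W_\phi - V\| = \| (P_\phi - P) T_\phi + P (T_\phi - V) \| \leq C_2 \gamma (1 + C_1 \gamma^\delta) + C_1 \gamma^\delta.
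  \]
  The constants depend on neither $\gamma$ nor $\phi$, so the right side is at most $\frac14$ once $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The implication (1) $\Rightarrow$ (2) was noted in Section~\ref{sec:notation}. Given (2), choose $\gamma$ as in Proposition~\ref{prop:close} and apply Lemma~\ref{lem:lowdin} to $W = PT$. This yields an orthonormal basis $\{w_\alpha\}$ of $\range(P)$ satisfying \eqref{eq:decay}. Since $\la \vec{x} \ra \leq 1 + |\vec{x}|$, this basis is exponentially localized with center points $\{\vec{\mu}_\alpha\}$.
\end{proof}

\end{document}
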